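\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\def\dd{{\rm d}}
\def\tr{\operatorname{tr}}
\def\wt{\widetilde}
\def\1{\mathbf 1}
\def\m{\mathbf m}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\h{\mathfrak h}
\def\Gc{\mathcal G}
\def\Mc{\mathcal M}
\def\Sc{\mathcal S}
\def\Bc{\mathcal B}
\def\Tc{\mathcal T}
\def\vt{\vartheta}

\begin{document}

\begin{center}
{\Large On the tau function of rigid Fuchsian systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.3cm}

\noindent{\bf Abstract.}
Bertola and Korotkin computed the generating function of the extended monodromy symplectomorphism for the Gauss hypergeometric system. We compute it for every rigid Fuchsian system with diagonalizable residues and generic exponents, in any rank and with any number of poles. It is a finite product of Barnes $G$-functions, indexed by the decompositions of multiples of the spectral type into two rigid types. The proof rests on an exact transformation law of the tau-function, including its dependence on monodromy data, under Katz's middle convolution. This law also holds for non-rigid systems, where it reduces the tau-function to that of a fundamental spectral type. Finally, we show that the Malgrange divisor is confined to special exponents only in the rigid case.

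\tableofcontents

\section{Introduction}

The equations of Jimbo, Miwa and Ueno \cite{JMU} determine the isomonodromic tau-function up to an arbitrary function of the monodromy data. This function matters in connection problems and in the series expansions of \cite{Kiev}. The Jimbo--Miwa--Ueno differential was extended to the monodromy directions in \cite{Ber,ILP}. Bertola and Korotkin \cite{BK1} then identified $\log\tau$ with the generating function of the extended monodromy map, which sends the eigenvectors of the residues to the eigenvectors of the monodromy matrices.

In \cite{BK2} they evaluated this generating function for the $2\times2$ system with three poles and exponents $\pm\theta_0,\pm\theta_1,\pm\theta_\infty$. Apart from powers of the distances between the poles, it equals
\begin{equation}\label{gauss}
\frac{G(1+\theta_0+\theta_1+\theta_\infty)\,G(1-\theta_0+\theta_1+\theta_\infty)\,G(1+\theta_0-\theta_1+\theta_\infty)\,G(1+\theta_0+\theta_1-\theta_\infty)}
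{G(1+2\theta_0)\,G(1+2\theta_1)\,G(1+2\theta_\infty)},
\end{equation}
where $G$ is the Barnes function. A similar product, attached to the equation of ${}_nF_{n-1}$, serves as the structure constant in the higher rank expansions of Gavrylenko, Iorgov and Lisovyy \cite{GIL1,GIL2}; it is related to the Toda three-point function of \cite{FL}. Other rigid systems were applied to the $W_3$ theory in \cite{BHS}. These works use explicit solutions of particular differential equations.

In this paper we treat all rigid systems at once, without solving them. Consider the $n\times n$ system
\begin{equation}\label{sys}
\frac{\dd\Psi}{\dd z}=\sum_{j=1}^N\frac{A_j}{z-t_j}\,\Psi,\qquad \sum_{j=1}^N A_j=0,
\end{equation}
where $A_j$ is diagonalizable and has eigenvalues $\theta_{j,a}$ of multiplicities $m_{j,a}$. The array $\m=(m_{j,a})$ is the {\it spectral type}. It is called {\it rigid} if irreducible systems of this type exist and have no accessory parameters. For an array $\beta$ of the same shape put $\beta(\theta)=\sum\beta_{j,a}\theta_{j,a}$. Let
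$$
\Gc(x)=(2\pi)^{-x/2}\,G(1+x).
$$
As in \cite{BK2}, we normalize the connection matrices so that they are rational in the variables $e^{i\pi\theta_{j,a}}$. Our main result (Theorem \ref{main}) is that for every rigid $\m$
\begin{equation}\label{intro}
\tau=\frac{\displaystyle\prod_{\beta+\beta'=\kappa\m}\Gc\big(\beta(\theta)\big)^{\kappa}}
{\displaystyle\prod_{j=1}^N\prod_{a<b}\Gc(\theta_{j,a}-\theta_{j,b})^{\min(m_{j,a},\,m_{j,b})}}\ \prod_{j<k}(t_k-t_j)^{\tr A_jA_k}.
\end{equation}
The numerator runs over unordered pairs $\{\beta,\beta'\}$ of distinct rigid types (zero entries are allowed) whose sum is an integer multiple $\kappa\m$ of $\m$. There are finitely many such pairs, and $\beta'(\theta)=-\beta(\theta)$. Every choice of one member from each pair is realized by some rational normalization. Proposition \ref{unique} describes how $\tau$ changes in any other admissible rational normalization. For $n=2$, $N=3$ there are four pairs, and we recover \eqref{gauss}.

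The proof follows Katz's algorithm \cite{Katz,DR}, which builds every rigid system from a scalar one by middle convolutions. Middle convolution is known to preserve the isomonodromy equations \cite{Har,HF,Bo2}, but this says nothing about the factor of $\tau$ that is independent of the times. Theorem \ref{law} determines that factor for an arbitrary, not necessarily rigid, system. To multiply the factors along the algorithm we use the Kac--Moody root system of Crawley-Boevey \cite{CB}. The closest precedent for this strategy is Oshima's work \cite{Osh}. He obtained $\Gamma$-products, indexed by decompositions of the spectral type, for connection coefficients between exponents of multiplicity one. The roots in \eqref{intro} are those of his irreducibility criterion.

Two further results concern non-rigid types. Theorem \ref{red} expresses their tau-functions as an explicit Barnes product times the tau-function of a type whose rank cannot be lowered by convolution. Proposition \ref{sharp} shows that their Malgrange divisor is non-empty over generic exponents, so it cannot be the zero set of a product like \eqref{intro}. Non-diagonalizable residues and irregular singularities are not considered here.

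\section{Tau-function as generating function: residues with multiple eigenvalues}

The indices $(j,a)$ range over $1\le j\le N$, $1\le a\le r_j$. A spectral type of rank $n\geq 1$ is an array of integers $m_{j,a}\ge0$ with $\sum_a m_{j,a}=n$ for all $j$. Zero multiplicities occur at intermediate steps; the corresponding $\theta_{j,a}$ are then auxiliary parameters. The exponents belong to the hyperplane
$$
\h_\m=\{\theta:\ \m(\theta)=0\},
$$
and we assume them {\it non-resonant}: $\theta_{j,a}-\theta_{j,b}\notin\Z$ for $a\ne b$. Put
$$
L_j=\bigoplus_a\theta_{j,a}\1_{m_{j,a}},\qquad q_{j,a}=e^{i\pi\theta_{j,a}}.
$$
A statement holds for {\it generic} $\theta$ if it holds outside the zero set of a Laurent polynomial in $q$ that does not vanish identically on $\h_\m$.

Let $\Tc$ be the universal cover of the space of distinct points $t_1,\dots,t_N\in\C$, based at the real configurations $t_1<\dots<t_N$. For $j<k$ let $\ell_{jk}=\ell_{kj}=\log(t_k-t_j)$, real on these configurations. By a {\it system} we mean a collection $(t,\theta,G_1,\dots,G_N)$, with $G_j\in GL(n)$, such that the matrices $A_j=G_jL_jG_j^{-1}$ add up to zero.

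For real ordered $t$, let $\Psi$ be the solution of \eqref{sys} in the upper half-plane with $\Psi(\infty)=\1$. The {\it connection matrices} $C_j$ are defined by
\begin{equation}\label{loc}
\Psi(z)=G_j\big(\1+\mathcal O(z-t_j)\big)(z-t_j)^{L_j}C_j^{-1},\qquad 0<\arg(z-t_j)<\pi,
\end{equation}
where $\mathcal O(z-t_j)$ is a convergent power series. For other $t\in\Tc$ they are defined by analytic continuation. The {\it monodromy data} $(\theta,C_j)$ satisfy $M_N\cdots M_1=\1$, where $M_j=C_je^{2\pi iL_j}C_j^{-1}$. Together with $t$ they determine the system, by Liouville's theorem.

Put $h_{jk}=\tr A_jA_k$ and $H_k=\sum_{j\ne k}h_{jk}/(t_k-t_j)$. The basic object is the one-form
\begin{equation}\label{Om}
\Omega=\sum_j\tr\big(L_jG_j^{-1}\dd G_j\big)-\sum_kH_k\,\dd t_k
=\sum_j\tr\big(L_jG_j^{-1}\dd G_j\big)-\sum_{j<k}h_{jk}\,\dd\ell_{jk},
\end{equation}
where $\dd$ acts on all parameters. Let $S\in GL(n)$ and $D_j=\bigoplus_aD_{j,a}$, with $D_{j,a}\in GL(m_{j,a})$, depend on the parameters in any way. Since $\sum A_j=0$, we have
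\begin{equation}\label{gauge}
(G_j,C_j)\mapsto(SG_jD_j,\ SC_jD_j)\quad\Longrightarrow\quad
\Omega\mapsto\Omega+\sum_{j,a}\theta_{j,a}\,\dd\log\det D_{j,a}.
\end{equation}

The derivative $X_k$ in $t_k$ at fixed monodromy data is given by the Schlesinger equations
$$
X_kG_j=\frac{A_kG_j}{t_k-t_j}\quad(j\ne k),\qquad X_kG_k=\sum_{j\ne k}\frac{A_jG_k}{t_k-t_j}.
$$
They give $\Omega(X_k)=H_k$. The Lie derivatives along $X_k$ of the two sums in \eqref{Om} are $\dd H_k+\chi_k$ and $\chi_k$, where $\chi_k=\sum_{j\neq k}h_{jk}\,\dd(t_k-t_j)^{-1}$. Hence $X_k$ lies in the kernel of $\dd\Omega$, whatever the multiplicities, and
$$
\omega_\Mc:=\dd\Omega
$$
is a two-form on the monodromy data alone. For traceless residues with simple spectrum, it is the extended Goldman form by the main theorem of \cite{BK1}. We shall not need its explicit expression. Following \cite{BK1,BK2}, we choose a potential $\Theta_\Mc$ of $\omega_\Mc$ on the monodromy data and define $\tau$, up to a constant, by
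\begin{equation}\label{deftau}
\dd\log\tau=\Omega-\Theta_\Mc .
\end{equation}
In particular $X_k\log\tau=H_k$, as in \cite{JMU}.

We use the classical formula for the derivative of the Barnes function, and its consequence by Euler's reflection formula:
\begin{equation}\label{dG}
x\,\dd\log\Gamma(1+x)=\dd\Big(\log\Gc(x)+\frac{x^2+x}{2}\Big),\qquad
x\,\dd\log\sin\pi x=\dd\log\frac{\Gc(-x)}{\Gc(x)}.
\end{equation}

\section{Connection problem for middle convolution}

No rigidity is assumed in this section.

\subsection{Convolution of eigenvector matrices}

We use a form of middle convolution that treats all poles alike. It is essentially the reflection functor of \cite{CBH}; see also \cite{Yam}. Single out the first exponent at each pole and put
$$
\vt_j=\theta_{j,1},\qquad \mu=\sum_j\vt_j,\qquad w_j=n-m_{j,1},\qquad w=\sum_jw_j,\qquad \wt n=w-n .
$$
Define a new type and new exponents by
\begin{equation}\label{refl}
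\wt m_{j,1}=\wt n-w_j,\quad \wt\theta_{j,1}=-\vt_j;\qquad
\wt m_{j,a}=m_{j,a},\quad \wt\theta_{j,a}=\theta_{j,a}-2\vt_j+\mu\quad(a\ge2).
\end{equation}
This is an involution, and $\wt\mu=-\mu$. Throughout the section we assume that $\wt n\ge1$, that $\mu\notin\Z$, and that $\theta$ and $\wt\theta$ are non-resonant. A tilde marks quantities attached to $(\wt\m,\wt\theta)$.

Let $I_j$ be the matrix formed by the last $w_j$ columns of $\1_n$. Put
$$
B_j=\bigoplus_{a\ge2}(\theta_{j,a}-\vt_j)\1_{m_{j,a}},\qquad B=\bigoplus_jB_j,\qquad T=\bigoplus_jt_j\1_{w_j},
$$
so that $\wt B=B+\mu$. With the scalars
$$
g_j=\exp\Big(-\sum_{k\ne j}\vt_k\ell_{jk}\Big),\qquad \epsilon_j=\exp\Big(i\pi\sum_{k>j}\vt_k\Big),
$$
we attach to a system the matrices
\begin{align}
Q_j&=g_j\,G_jI_j\,\Gamma(1+B_j), & P_j&=g_j^{-1}\,\Gamma(B_j)^{-1}I_j^{\top}G_j^{-1},\label{PQ}\\
U_j&=\epsilon_j\,C_jI_j, & V_j&=\epsilon_j^{-1}I_j^{\top}C_j^{-1}.\label{UV}
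\end{align}
Let $Q,U$ be the $n\times w$ matrices with block columns $Q_j,U_j$. Let $P,V$ be the $w\times n$ matrices with block rows $P_j,V_j$. Then
\begin{equation}\label{rel}
Q_jP_j=A_j-\vt_j,\qquad P_jQ_j=B_j,\qquad V_jU_j=\1,\qquad QP=-\mu,\qquad \tr B=-n\mu .
\end{equation}
A system of type $\wt\m$, with exponents $\wt\theta$ and the same $t$, is called a {\it convolution} of the given system if
\begin{equation}\label{pair}
\wt P\wt Q=PQ+\mu .
\end{equation}
This relation is symmetric in the two systems.

\begin{lemma}\label{exist}
Every system has a convolution. It remains a convolution after any transformation \eqref{gauge} with $D_{j,a}=\1$ for $a\ge2$.
\end{lemma}

\begin{proof}
By \eqref{rel}, $-PQ/\mu$ is a projector of rank $n$. Hence $(PQ+\mu)/\mu$ is a projector of rank $\wt n$. We can therefore write $PQ+\mu=\wt P\wt Q$, where $\wt Q$ is $\wt n\times w$ and $\wt Q\wt P=\mu$. The matrices $\wt A_j=\wt Q_j\wt P_j-\vt_j$ add up to zero.

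Since $\wt P_j\wt Q_j=\wt B_j$ is invertible, $\C^{\wt n}=\ker\wt P_j\oplus{\rm im}\,\wt Q_j$. On the first summand $\wt A_j=-\vt_j$, and $\wt A_j\wt Q_j=\wt Q_j(\wt B_j-\vt_j)$. So we take for $\wt G_j$ any basis of $\ker\wt P_j$, followed by the columns of $\wt g_j^{\,-1}\wt Q_j\Gamma(1+\wt B_j)^{-1}$. Formulas \eqref{PQ} then return $\wt Q_j$ and $\wt P_j$. The transformations in the statement do not change $\wt P\wt Q$.
\end{proof}

\subsection{Connection matrices and Laplace transform}

The $\Gamma$-factors in \eqref{PQ} are chosen so that none appear in the relation between connection matrices.

\begin{proposition}\label{conn}
For a system and its convolution the matrices $\wt U$ and $\wt V$ have rank $\wt n$, and for $j\ne k$
\begin{equation}\label{betti}
\big(\1-e^{2\pi i\sigma\wt B_j}\big)\wt V_j\wt U_k=\big(\1-e^{2\pi i\sigma B_j}\big)V_jU_k,\qquad \sigma={\rm sgn}(j-k).
\end{equation}
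Moreover,
\begin{equation}\label{det}
\det\begin{pmatrix}Q\\ \wt Q\end{pmatrix}=\Gamma(1-\mu)^n\,\Gamma(1+\mu)^{\wt n}\,\Delta,
\qquad\text{where}\quad \Delta:=\det\begin{pmatrix}U\\ \wt U\end{pmatrix}\neq0 .
\end{equation}
\end{proposition}

The Laplace transform argument behind \eqref{betti} is due to Balser, Jurkat and Lutz \cite{BJL}; for its use with a scalar shift see \cite{Bo1}. Formula \eqref{det} is a relative of Okubo's determinant formula \cite{Ok}. We give a full proof because we need the exact constants.

\begin{proof}
With $\theta,P,Q,\wt P,\wt Q$ fixed, the identities are holomorphic in $t\in\Tc$, so we may prove them for real ordered $t$.

{\it Step 1: local behaviour.} Put
$$
\Phi=\Psi\prod_k(z-t_k)^{-\vt_k},\qquad Y=(z-T)^{-1}P\Phi,\qquad Y_j=YU_j .
$$
Then $\Phi'=QY$ and $\big((z-T)Y\big)'=PQ\,Y$. By \eqref{loc},
$$
\Phi\,\epsilon_jC_j=g_jG_j\big(\1+\mathcal O(z-t_j)\big)(z-t_j)^{L_j-\vt_j}.
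$$
The first $m_{j,1}$ columns of this matrix are holomorphic at $t_j$, and $P_j$ annihilates their values there. If $E_j$ denotes the $j$-th block column of $\1_w$, we obtain near $t_j$
\begin{equation}\label{Yloc}
Y_j=\big(E_j+\mathcal O(z-t_j)\big)(z-t_j)^{B_j-1}\Gamma(B_j)^{-1},\qquad
Y_k=Y_j\,V_jU_k+\text{holomorphic}.
\end{equation}

{\it Step 2: the transform.} For $\nu\in\{-1,0,1\}$, $\nu\pi<\phi<(\nu+1)\pi$ and $|\arg\zeta+\phi|<\pi/2$, put
$$
\Xi_j^{(\nu)}(\zeta)=\int_{\arg(z-t_j)=\phi}e^{-\zeta z}\,Y_j(z)\,\dd z .
$$
At $t_j$ we take the finite part, that is, the Hankel loop integral times $(e^{2\pi iB_j}-\1)^{-1}$. By varying $\phi$ we define the $w\times w$ matrix $\Xi^{(\nu)}=(\Xi_1^{(\nu)},\dots,\Xi_N^{(\nu)})$ in a sector of opening $2\pi$. Integration by parts and Watson's lemma give, in that sector,
\begin{equation}\label{Xi}
\frac{\dd\Xi^{(\nu)}}{\dd\zeta}=-\Big(T+\frac{PQ}{\zeta}\Big)\Xi^{(\nu)},\qquad
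\Xi^{(\nu)}\sim\Big(\1+\sum_{s\ge1}F_s\zeta^{-s}\Big)\zeta^{-B}e^{-\zeta T}\quad(\zeta\to\infty).
\end{equation}

Only one solution has an expansion of this form. Indeed, two such solutions differ by a constant right factor $X$, and $\zeta^{-B}e^{-\zeta T}Xe^{\zeta T}\zeta^{B}$ has an expansion $\1+\mathcal O(\zeta^{-1})$ in integer powers. The off-diagonal blocks of $X$ vanish, because each $e^{\zeta(t_k-t_j)}$ grows somewhere in the sector. The diagonal blocks equal $\1$, because distinct eigenvalues of $B_j$ do not differ by integers. Together with \eqref{pair}, this uniqueness gives
\begin{equation}\label{shift}
\wt\Xi^{(\nu)}=\zeta^{-\mu}\,\Xi^{(\nu)} .
\end{equation}

{\it Step 3: Stokes matrices.} For $\arg\zeta=0$, turn the ray from $t_k$ from the direction $\pi/4$ to $-\pi/4$. The contour is caught on the points $t_j$ with $j>k$, and leaves a clockwise loop around each of their rays. For $\arg\zeta=-\pi$, turn it from $3\pi/4$ to $5\pi/4$. This leaves a counterclockwise loop for each $j<k$. By \eqref{Yloc} we get, respectively,
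$$
\Xi_k^{(0)}=\Xi_k^{(-1)}+\sum_{j>k}\Xi_j^{(-1)}\big(\1-e^{2\pi iB_j}\big)V_jU_k,\qquad
\Xi_k^{(0)}=\Xi_k^{(1)}+\sum_{j<k}\Xi_j^{(1)}\big(\1-e^{-2\pi iB_j}\big)V_jU_k .
$$
The matrices $\Xi^{(\nu)}$ are invertible, so \eqref{shift} implies \eqref{betti}.

{\it Step 4: the point $\zeta=0$.} The matrix $PQ$ is diagonalizable, with eigenvalues $0$ and $-\mu\notin\Z$. Hence
$$
\Xi^{(0)}=F(\zeta)\,\zeta^{-PQ}K,\qquad \wt\Xi^{(0)}=F(\zeta)\,\zeta^{-\wt P\wt Q}K,
$$
where $F$ is entire, $F(0)=\1$ and $K$ is constant. The second formula follows from the first by \eqref{shift}. Liouville's formula and \eqref{Xi} give $\det\Xi^{(0)}=\zeta^{-\tr B}e^{-\zeta\tr T}$. Since $\tr PQ=\tr B$, we conclude that $\det K=1$.

We now expand $Q\,\Xi^{(0)}$ in two ways. From $QPQ=-\mu Q$ we get
$$
Q\,\Xi^{(0)}=\zeta^{\mu}\big(QK+\mathcal O(\zeta)\big)+\text{holomorphic}.
$$
On the other hand, $QY_j=\Phi'U_j$, and for large $z$ there is a convergent expansion $\Phi'=-\mu z^{-\mu-1}(\1+\mathcal O(z^{-1}))$. Split the ray at a distant point $z_0$. The bounded piece contributes an entire function of $\zeta$. The tail is integrated term by term, using
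$$
\int_{z_0}^\infty e^{-\zeta z}z^{-\mu-1-s}\dd z=\Gamma(-\mu-s)\,\zeta^{\mu+s}-\sum_{p\ge0}\frac{(-\zeta)^pz_0^{\,p-\mu-s}}{p!\,(p-\mu-s)} .
$$
The resulting series in $s$ converge absolutely, since $\mu\notin\Z$. Comparing the coefficients of $\zeta^\mu$, and arguing in the same way for the convolution, we find
$$
QK=\Gamma(1-\mu)\,U,\qquad \wt QK=\Gamma(1+\mu)\,\wt U .
$$
Taking determinants gives the identity in \eqref{det}.

{\it Step 5: ranks.} Let $t$ be arbitrary. Relation \eqref{pair} says that
\begin{equation}\label{inv}
\begin{pmatrix}Q\\ \wt Q\end{pmatrix}^{-1}=\frac1\mu\,\big(-P,\ \wt P\,\big).
\end{equation}
So $\Delta\ne0$, and $\wt U$ has rank $\wt n$. If $\wt Vv=0$, then $\wt\Phi v$ is an entire function. It equals $z^{\mu}(v+\mathcal O(z^{-1}))$ near infinity, which forces $v=0$.
\end{proof}

\subsection{Transformation of the tau-function}

Put $c_j=\exp\big(i\pi\sum_{k>j}\tr L_k\big)\det C_j$, and
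\begin{equation}\label{B}
\Bc=\frac{\Gc(\mu)^{\wt n}}{\Gc(-\mu)^{n}}\ \prod_{j=1}^N\prod_{a\ge2}
\left(\frac{\Gc(\theta_{j,a}-\theta_{j,1})}{\Gc(\wt\theta_{j,a}-\wt\theta_{j,1})}\right)^{m_{j,a}} .
\end{equation}

\begin{theorem}\label{law}
For any holomorphic family of systems and their convolutions, $\wt h_{jk}-h_{jk}$ is a quadratic form in $\theta$ with integer coefficients, and
\begin{equation}\label{laweq}
\wt\Omega-\Omega=\dd\log\Big(\Bc\prod_{j<k}(t_k-t_j)^{\wt h_{jk}-h_{jk}}\Big)+\sum_j\vt_j\,\dd\log\frac{\Delta}{c_j\wt c_j}.
\end{equation}
\end{theorem}

\begin{proof}
Put $b_j=\tr B_j$, so that $\tr L_j=b_j+n\vt_j$. By \eqref{rel},
\begin{equation}\label{hjk}
h_{jk}=\tr(P_jQ_kP_kQ_j)+\eta_{jk},\qquad \eta_{jk}=\vt_jb_k+\vt_kb_j+n\vt_j\vt_k .
\end{equation}
The first term is the same for both systems, by \eqref{pair}. Hence $\wt h_{jk}-h_{jk}=\wt\eta_{jk}-\eta_{jk}$.

Next we express $\Omega$ through $P$ and $Q$. Write $\varphi(x)=x\,\dd\log\Gamma(1+x)$. Since $L_j=\vt_j+I_jB_jI_j^\top$, formulas \eqref{PQ} give
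$$
\tr\big(L_jG_j^{-1}\dd G_j\big)=\vt_j\,\dd\log\det G_j+\tr(P_j\dd Q_j)-b_j\,\dd\log g_j-\tr\varphi(B_j).
$$
From $\det\Psi=\prod_k(z-t_k)^{\tr L_k}$ and \eqref{loc} we get $\det G_j=c_j\exp\big(\sum_{k\ne j}\ell_{jk}\tr L_k\big)$. After summation over $j$, the terms containing the $\ell_{jk}$ are
$$
\sum_{j\ne k}\Big[\vt_j\,\dd\big((b_k+n\vt_k)\ell_{jk}\big)+b_j\,\dd(\vt_k\ell_{jk})\Big]
=\sum_{j<k}\big(2\eta_{jk}\,\dd\ell_{jk}+\ell_{jk}\,\dd\eta_{jk}\big).
$$
Subtracting $\sum h_{jk}\dd\ell_{jk}$, we arrive at
\begin{equation}\label{OmPQ}
\Omega=\tr(P\dd Q)-\sum_{j<k}\tr(P_jQ_kP_kQ_j)\,\dd\ell_{jk}-\tr\varphi(B)+\sum_j\vt_j\,\dd\log c_j+\dd\sum_{j<k}\eta_{jk}\ell_{jk}.
\end{equation}

By \eqref{inv} and \eqref{det},
$$
\tr(\wt P\dd\wt Q)-\tr(P\dd Q)=\mu\,\dd\log\det\begin{pmatrix}Q\\ \wt Q\end{pmatrix}
=\wt n\,\varphi(\mu)-n\,\varphi(-\mu)+\mu\,\dd\log\Delta .
$$
Subtract \eqref{OmPQ} from the same formula for the convolution, and use $\wt\vt_j=-\vt_j$ and $\mu=\sum\vt_j$. The result is \eqref{laweq}, with
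$$
\wt n\,\varphi(\mu)-n\,\varphi(-\mu)+\tr\varphi(B)-\tr\varphi(B+\mu)
$$
in place of $\dd\log\Bc$. These two forms are equal by \eqref{dG}, because the polynomial terms cancel:
\begin{equation}\label{cancel}
\wt n\,\mu^s-n(-\mu)^s+\tr B^s-\tr(B+\mu)^s=0,\qquad s=1,2 .
\end{equation}
This identity follows from $w=n+\wt n$ and $\tr B=-n\mu$.
\end{proof}

The last term of \eqref{laweq} involves only monodromy data. When the rank increases, a rational normalization removes it.

\begin{corollary}\label{norm}
Let $\wt n>n$. Consider a holomorphic family of systems over a connected base. Let $\F\supset\C$ be a field of meromorphic functions on the base that contains the $q_{j,a}$ and the entries of the $C_j$. Away from the zeros and poles of finitely many non-zero elements of $\F$, the convolution can be chosen so that the $\wt C_j$ have entries in $\F$ and $c_j\wt c_j=\Delta$ for all $j$.
\end{corollary}

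\begin{proof}
By Proposition \ref{conn}, the matrix $\wt V\wt U$ has rank $\wt n$ and entries in $\F$. Factor it over $\F$ into a $w\times\wt n$ and an $\wt n\times w$ matrix. At each point two such factorizations differ by an element $S\in GL(\wt n)$. By Lemma \ref{exist} we may therefore assume that the factors are $\wt V$ and $\wt U$ themselves. Then $\Delta$ and the last $w_j$ columns of $\wt C_j$ are defined over $\F$.

The remaining columns form a basis of $\ker\wt V_j$, and Lemma \ref{exist} allows any basis. We choose one over $\F$. It is non-empty, since $\wt m_{j,1}=m_{j,1}+\wt n-n>0$. Rescaling one of its vectors gives $\wt c_j=\Delta/c_j$.
\end{proof}

\section{Tau-function of a rigid system}

\subsection{Spectral types as roots}

Consider the lattice of integer arrays $\beta=\sum\beta_{j,a}e_{j,a}$ whose {\it rank} $|\beta|=\sum_a\beta_{j,a}$ does not depend on $j$. Equip it with the form
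$$
(\beta,\beta')=\sum_{j,a}\beta_{j,a}\beta'_{j,a}-(N-2)\,|\beta|\,|\beta'| .
$$
This is the root lattice of a star-shaped Kac--Moody algebra \cite{CB,Osh}, with simple roots
$$
\alpha_0=\sum_je_{j,1},\qquad \alpha_{j,a}=e_{j,a+1}-e_{j,a}\quad(1\le a<r_j).
$$
The reflections in the $\alpha_{j,a}$ permute the indices $a$ at each pole. The reflection $s_0$ in $\alpha_0$ is the transformation \eqref{refl}:
\begin{equation}\label{s0}
\wt\m=s_0\m,\qquad \wt n-n=-(\m,\alpha_0),\qquad (s_0\beta)(\wt\theta)=\beta(\theta),\qquad \alpha_0(\theta)=\mu .
\end{equation}
The positive roots of rank zero are $e_{j,b}-e_{j,a}$ with $a<b$. All other positive roots have positive rank and non-negative entries, so they are spectral types. By \cite{CB}, the type of an irreducible system is a root, and the rigid types are exactly the real roots of positive rank. For standard properties of roots we refer to \cite{Kac}.

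In this language Katz's algorithm runs as follows. Let $\m$ be a root of rank $n\ge1$. Permute the indices so that $m_{j,1}\ge m_{j,2}\ge\cdots$ for all $j$.
\begin{itemize}
\item If $n=1$, then $\m=\alpha_0$ and we stop.
\item If $(\m,\alpha_0)\le0$, then $\m$ pairs non-positively with all simple roots. It is then imaginary; we call it {\it fundamental} and stop.
\item Otherwise we replace $\m$ by the positive root $s_0\m$, whose rank is smaller, and repeat. The new rank is not zero, since otherwise $n=-(s_0\m,\alpha_0)\le1$.
\end{itemize}
We denote the final type by $\m^\circ$. It equals $\alpha_0$ exactly when $\m$ is rigid. The same steps carry $\theta$ to a point $\theta^\circ\in\h_{\m^\circ}$, by an integer linear map with integer inverse.

Define a set $\Sc(\m)$ of real roots of positive rank as follows.
\begin{itemize}
\item If $\m$ is real, a {\it splitting} of $\m$ is an unordered pair of distinct positive real roots with $\beta+\beta'=\kappa\m$. The equation $(\beta',\beta')=2$ gives $\kappa=(\m,\beta)$. The set $\Sc(\m)$ contains one chosen member of each splitting in which both roots have positive rank.
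\item If $\m$ is imaginary, $\Sc(\m)$ consists of all real roots $\beta$ of positive rank with $(\m,\beta)>0$.
\end{itemize}
Put
\begin{equation}\label{Z}
Z_\m(\theta)=\prod_{\beta\in\Sc(\m)}\Gc\big(\beta(\theta)\big)^{(\m,\beta)}\ \prod_{j=1}^N\prod_{a<b}\Gc(\theta_{j,a}-\theta_{j,b})^{-\min(m_{j,a},\,m_{j,b})}.
\end{equation}
We write $Z\doteq Z'$ if two formal products of this kind agree once $\Gc(x)$ is identified with $\Gc(-x)$ for every integer linear form $x$ on $\h_\m$. The choices made in $\Sc(\m)$ do not affect $Z_\m$ up to $\doteq$.

\begin{lemma}\label{comb}
The set $\Sc(\m)$ is finite, and it is empty if $\m=\alpha_0$ or $\m$ is fundamental. Up to $\doteq$, the product $Z_\m(\theta)$ is invariant under simultaneous permutations of the indices of $\m$ and $\theta$. If $\wt n>n$, then
$$
Z_{\wt\m}(\wt\theta)\doteq\Bc\,Z_\m(\theta).
$$
\end{lemma}

\begin{proof}
Emptiness and invariance under permutations follow from the definitions.

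Define $\widehat\Sc(\m)$ like $\Sc(\m)$, but admit also positive roots of rank zero. In both the real and the imaginary case, the additional elements can be taken to be the roots $\beta=e_{j,b}-e_{j,a}$ with $a<b$ and $(\m,\beta)=m_{j,b}-m_{j,a}>0$. For real $\m$ this uses the fact that $(\m,\beta)\m-\beta$ is minus the reflection of $\beta$ in $\m$, hence a real root, and has positive rank. Therefore
\begin{equation}\label{Zhat}
Z_\m(\theta)\doteq\prod_{\beta\in\widehat\Sc(\m)}\Gc\big(\beta(\theta)\big)^{(\m,\beta)}\ \prod_j\prod_{a<b}\Gc(\theta_{j,b}-\theta_{j,a})^{-m_{j,b}} .
\end{equation}

Let $d=\wt n-n>0$, so that $(\m,\alpha_0)=-d$ and $(\wt\m,\alpha_0)=d$. The reflection $s_0$ permutes the positive real roots other than $\alpha_0$. In the real case, no splitting of $\m$ contains $\alpha_0$, and exactly one splitting of $\wt\m$ does, namely $\{\alpha_0,\,d\wt\m-\alpha_0\}$. In the imaginary case, $\alpha_0$ lies in $\widehat\Sc(\wt\m)$ and not in $\widehat\Sc(\m)$. So in both cases we may take
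$$
\widehat\Sc(\wt\m)=s_0\widehat\Sc(\m)\sqcup\{\alpha_0\}.
$$
Finiteness follows by induction along Katz's algorithm.

By \eqref{s0}, the first product in \eqref{Zhat} acquires the single new factor $\Gc(-\mu)^{d}\doteq\Gc(\mu)^{\wt n}/\Gc(-\mu)^n$. In the second product the factors with $a\ge2$ do not change. The factors with $a=1$ change by the double product in \eqref{B}.
\end{proof}

\subsection{Reduction along Katz's algorithm}

From now on all multiplicities of $\m$ are positive. Some multiplicities of $\m^\circ$ may vanish.

\begin{theorem}\label{red}
Let $\m$ be a real or imaginary root. Take a holomorphic family, over a connected base, of systems of type $\m^\circ$ with generic exponents $\theta^\circ$. Let $\F$ be the field generated over $\C$ by the $q_{j,a}$ and the entries of the connection matrices $C_j^\circ$. Away from the zeros and poles of finitely many non-zero elements of $\F$, Katz's algorithm run backwards yields a family of type $\m$ whose connection matrices have entries in $\F$ and for which
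\begin{equation}\label{redeq}
\Omega=\Omega^\circ+\dd\log\left(\frac{Z_\m(\theta)}{Z_{\m^\circ}(\theta^\circ)}\prod_{j<k}(t_k-t_j)^{h_{jk}-h_{jk}^\circ}\right).
\end{equation}
Here $h_{jk}-h^\circ_{jk}$ is a quadratic form in $\theta$ with integer coefficients.
\end{theorem}

\begin{proof}
A permutation of indices only reorders the columns of $G_j$ and $C_j$, and it leaves $\Omega$ unchanged. Every other step is a convolution that raises the rank. Its hypotheses require $\beta(\theta)\notin\Z$ for finitely many real roots $\beta$, namely $\alpha_0$ and the roots of rank zero before and after the step. None of these is proportional to the current type, so the hypotheses hold for generic exponents.

Apply Corollary \ref{norm} and Theorem \ref{law} at each step. We obtain \eqref{redeq} with the product of all the factors \eqref{B} in place of $Z_\m/Z_{\m^\circ}$. By Lemma \ref{comb}, these two products differ by finitely many factors $\Gc(-x)/\Gc(x)$, where $x=\sum x_{j,a}\theta_{j,a}$ and $x_{j,a}\in\Z$.

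For each such factor and each $(j,a)$, multiply one column in block $a$ of $G_j$ and $C_j$ by $(\sin\pi x)^{x_{j,a}}\in\F$. By \eqref{gauge} and \eqref{dG}, this adds $\dd\log\big(\Gc(-x)/\Gc(x)\big)$ to $\Omega$, as required.
\end{proof}

Formula \eqref{redeq} shows that the rational map $(\theta^\circ,C_j^\circ)\mapsto(\theta,C_j)$ pulls $\omega_\Mc$ back to $\omega^\circ_\Mc$. If the potential is pulled back as well, then
$$
\tau=\tau^\circ\,\frac{Z_\m(\theta)}{Z_{\m^\circ}(\theta^\circ)}\prod_{j<k}(t_k-t_j)^{h_{jk}-h_{jk}^\circ}.
$$
Irreducible systems with a given positive number of accessory parameters have only finitely many fundamental types \cite{Osh}. Their tau-functions thus reduce to finitely many, up to explicit factors.

\subsection{The product formula}

Let $\m$ be rigid. A proper subrepresentation of the monodromy would have a type $\beta$ with $0<|\beta|<n$ and $\beta(\theta)\in\Z$. A real root is indivisible, so no such $\beta$ is proportional to $\m$. Hence the monodromy is irreducible for generic $\theta$. Katz's criterion \cite[Theorem 1.1.2]{Katz} states that an irreducible tuple $(M_j)$ with $(\m,\m)=2$ is determined, up to simultaneous conjugation, by the conjugacy classes of the $M_j$.

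A {\it rational frame} is a collection of matrices $C_j(q)$, rational in $q$, that form monodromy data of type $\m$ for generic $\theta\in\h_\m$. By Katz's criterion, all monodromy data with generic exponents are then of the form $SC_j(q)D_j$, as in \eqref{gauge}. Put $\rho_{j,a}=\log\det D_{j,a}$. We call the frame {\it Darboux} if $\omega_\Mc=\sum\dd\theta_{j,a}\wedge\dd\rho_{j,a}$. In that case we use the potential
\begin{equation}\label{pot}
\Theta_\Mc=\sum_{j,a}\theta_{j,a}\,\dd\rho_{j,a}.
\end{equation}
Moving a scalar from $S$ to the $D_j$ does not change this form, since $\m(\theta)=0$. For $n=2$, $N=3$ this is the prescription of \cite{BK2}. By \eqref{gauge}, the form $\Omega-\Theta_\Mc$ is independent of $S$ and $D_j$, and equals $\Omega$ evaluated on the frame. So a frame is Darboux exactly when $\Omega$ is closed on it.

\begin{theorem}\label{main}
Let $\m$ be a rigid spectral type of any rank, with any number of poles, and fix any choice of $\Sc(\m)$. Then there is a rational Darboux frame whose data are realized by a system for generic $\theta$ and all $t\in\Tc$, and whose tau-function \eqref{deftau}, \eqref{pot} is
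\begin{equation}\label{maineq}
\tau=Z_\m(\theta)\prod_{j<k}(t_k-t_j)^{\tr A_jA_k},
\end{equation}
with $Z_\m$ given by \eqref{Z}. Each $\tr A_jA_k$ is a quadratic form in $\theta$ with integer coefficients.
\end{theorem}

\begin{proof}
Here $\m^\circ=\alpha_0$ and $Z_{\m^\circ}=1$. Write $\vt_j=\theta^\circ_{j,1}$. The scalar system has $\Psi=\prod_j(z-t_j)^{\vt_j}$, and we may take
$$
G_j^\circ=\exp\Big(\sum_{k\ne j}\vt_k\ell_{jk}\Big),\qquad C_j^\circ=\exp\Big(-i\pi\sum_{k>j}\vt_k\Big).
$$
Then $h^\circ_{jk}=\vt_j\vt_k$, and
$$
\Omega^\circ=\sum_{j\ne k}\vt_j\,\dd(\vt_k\ell_{jk})-\sum_{j<k}\vt_j\vt_k\,\dd\ell_{jk}=\dd\sum_{j<k}h^\circ_{jk}\ell_{jk}.
$$
Apply Theorem \ref{red} to this family, parametrized by generic $\theta$ and by $t\in\Tc$. The field $\F$ is $\C(q)$. So the resulting $C_j$ form a rational frame, and the excluded set does not depend on $t$. By \eqref{redeq}, on this frame $\Omega$ is the logarithmic differential of the right-hand side of \eqref{maineq}. In particular it is closed, so the frame is Darboux.
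\end{proof}

The construction is effective. The frame is computed from \eqref{betti} by linear algebra, and $\tr A_jA_k$ is computed from \eqref{hjk}.

Rationality of the frame is essential, since by \eqref{gauge} transcendental rescalings could cancel the Barnes factors. The next statement shows that rational rescalings can only reflect their arguments and add elementary factors.

\begin{proposition}\label{unique}
The tau-function $\tau'$ of any other rational Darboux frame has the form
$$
\tau'=\tau\,e^{p(\theta)}\prod_\nu\left[\Big(\frac{\Gc(-y_\nu)}{\Gc(y_\nu)}\Big)^{2}(\sin\pi y_\nu)^{s_\nu}\right]^{k_\nu},\qquad y_\nu=\frac{x_\nu(\theta)-s_\nu}{2}.
$$
The product is finite, $p$ is a polynomial of degree at most two, the $x_\nu$ are integer linear forms, $s_\nu\in\C$ and $k_\nu\in\Z$.
\end{proposition}

\begin{proof}
The monodromies of the two frames are conjugate for generic $q$. The conjugating matrix solves linear equations, so it can be chosen rational. Hence $C_j'=SC_jD_j$ with $S$ and $D_j$ rational in $q$.

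Choose a basis $\xi_1,\dots,\xi_r$ of the lattice of integer linear forms on $\h_\m$. The functions $e^{i\pi\xi_l}$ are coordinates on the torus where $q$ varies. By \eqref{gauge},
$$
\dd\log(\tau'/\tau)=\sum_l\xi_l\,\dd\log f_l
$$
for some rational functions $f_l$ on this torus. This form is closed, so $\sum_l\dd\xi_l\wedge\dd\log f_l=0$.

Let $W$ be an irreducible hypersurface of zeros or poles of some $f_l$. Write $\sum_l({\rm ord}_Wf_l)\,\xi_l=kx$, with $k\in\Z$ and $x$ a primitive integer form. The residue of the last identity along $W$ gives $\dd x|_W=0$. Hence $W=\{e^{i\pi x}=e^{i\pi s}\}$ for some $s\in\C$. After these binomials are divided out, each $f_l$ is a constant multiple of a monomial. Therefore
$$
\dd\log(\tau'/\tau)=\sum_\nu k_\nu x_\nu\,\dd\log\sin\pi y_\nu+\sum_{l,l'}a_{ll'}\,\xi_l\,\dd\xi_{l'}
$$
with constants $a_{ll'}$. The last sum is closed, so it equals $\dd p$. To integrate the first sum, write $x_\nu=2y_\nu+s_\nu$ and use \eqref{dG}.
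\end{proof}

\subsection{Examples and difference equations}

Replace each $\log\Gc(x)$ by $x^2$ in Lemma \ref{comb}, and use \eqref{cancel} with $s=2$. For rigid $\m$ this gives the sum rule
\begin{equation}\label{sum}
\sum_{\beta\in\Sc(\m)}(\m,\beta)\,\beta(\theta)^2=\sum_j\sum_{a<b}\min(m_{j,a},m_{j,b})\,(\theta_{j,a}-\theta_{j,b})^2,\qquad\theta\in\h_\m .
\end{equation}
The terms on the left are non-zero squares with positive weights. So a list of distinct splittings that satisfies \eqref{sum} is complete. This is how the lists below can be checked.

\medskip\noindent{\it Generalized hypergeometric system,} $\m=(1^n;\ n-1,1;\ 1^n)$. Let the exponents be $(x_a)$, $(s,\,(1-n)s)$ and $(y_b)$, with $\sum x_a=\sum y_b=0$. There are $n^2$ splittings, each containing a root of rank one, and
$$
Z_\m=\frac{\prod_{a,b}\Gc(x_a+y_b+s)}{\Gc(ns)\prod_{a<b}\Gc(x_a-x_b)\,\Gc(y_a-y_b)} .
$$
Up to normalization, this is the known structure constant of \cite{GIL1,GIL2}. For $n=2$, reverse the sign of the argument $x_2+y_2+s$. The powers of $2\pi$ then cancel, and we obtain exactly \eqref{gauss}.

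\medskip\noindent{\it Jordan--Pochhammer system.} There are $N=n+1$ poles, each of type $(n-1,1)$. Put $x_j=\theta_{j,1}-\theta_{j,2}$, so that $n\mu=\sum x_j$. The set $\Sc(\m)$ consists of $\alpha_0$, of weight $n-1$, and the roots $\alpha_0+\alpha_{j,1}$, of weight one:
$$
Z_\m=\Gc(\mu)^{n-1}\prod_{j=1}^{n+1}\frac{\Gc(\mu-x_j)}{\Gc(x_j)} .
$$
Thus splittings with $\kappa>1$ do occur.

\medskip\noindent{\it The even system of rank four,} $\m=(1111;\ 211;\ 22)$. Let the exponents be $(x_a)$ with $\sum x_a=0$, then $(y,\,-y+s,\,-y-s)$, then $(v,-v)$. Eight splittings have ranks $1+3$ and six have ranks $2+2$:
$$
Z_\m=\frac{\prod_{a}\Gc(x_a+y+v)\,\Gc(x_a+y-v)\ \prod_{a<b}\Gc(x_a+x_b+s)}
{\Gc(2v)^2\,\Gc(2s)\,\Gc(2y+s)\,\Gc(2y-s)\,\prod_{a<b}\Gc(x_a-x_b)} .
$$

\medskip
Formula \eqref{Z} also extends to all rigid types the difference equations of Teschner \cite{Tes} discussed in \cite{BK2}. For an integer vector $u\in\h_\m$, the ratio $Z_\m(\theta+u)/Z_\m(\theta)$ is obtained from \eqref{Z} by the substitution
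$$
\Gc\big(x(\theta)\big)\ \longmapsto\ \prod_{l=1}^{x(u)}\frac{\Gamma(x(\theta)+l)}{\sqrt{2\pi}} .
$$
Here $\prod_{l=1}^{-p}f_l$ means $\prod_{l=1-p}^{0}f_l^{-1}$ for $p>0$. When $u$ is even the matrices $C_j(q)$ do not change, so the shift is a Schlesinger transformation with fixed connection matrices.

\section{Discussion: zeros of $\tau$ and the role of rigidity}

The function $\Gc(x)$ is entire, and its only zeros are at $x=-p$, of order $p$, for $p=1,2,\dots$. Hence the poles of \eqref{maineq} lie at resonant exponents. Each $\beta\in\Sc(\m)$ contributes a zero of order $p\,(\m,\beta)$ along $\beta(\theta)=-p$. Contributions of different factors to the same hyperplane add.

The zeros of a tau-function are meant to detect the Malgrange divisor, where the inverse monodromy problem has no solution \cite{Miwa,Pal,Ber}. A product like \eqref{maineq} vanishes only over special exponents. We finish by showing that the Malgrange divisor has this property exactly in the rigid case.

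\begin{proposition}\label{sharp}
Let the spectral type $\m$ be a root, let $t\in\Tc$, and let $\theta\in\h_\m$ be generic. All monodromy data $(\theta,C_j)$ of type $\m$ are realized by systems with poles $t$ if and only if $\m$ is rigid.
\end{proposition}

\begin{proof}
If $\m$ is rigid, all data have the form $SC_j(q)D_j$, and they are realized by Theorem \ref{main} and \eqref{gauge}.

Let $\m$ be imaginary. Monodromy data define a vector bundle of degree zero on $\mathbb P^1$ with a logarithmic connection, and they are realized exactly when this bundle is trivial. An imaginary root divided by the greatest common divisor of its entries is again an imaginary root \cite{Kac}. Taking direct sums, we may therefore assume that $\m$ is indivisible. Choose an integer $u\in\h_\m$ with $\beta(u)\neq0$ for all lattice vectors $0<\beta<\m$, in the order defined by the simple roots.

Let $X$ be the variety of tuples $(A_j)$ of type $\m$ with exponents $\theta-u$, modulo conjugation. The eigenspaces $\mathcal V_{j,a}$ of the residues define a line bundle
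$$
\mathcal L=\bigotimes_{j,a}(\det\mathcal V_{j,a})^{u_{j,a}}
$$
on $X$; scalars act trivially on it because $\m(u)=0$. We use two known facts.
\begin{enumerate}
\item[(a)] $X$ is the quiver variety of the star-shaped quiver, with dimension vector $\m$ and generic complex parameter. It is non-empty and smooth, of dimension $2-(\m,\m)\ge2$ \cite{CB}. The tautological space at the centre is $\C^n$, and at the vertex $(j,a)$ it is $\bigoplus_{b>a}\mathcal V_{j,b}$.
\item[(b)] Hyperk\"ahler rotations give a diffeomorphism, compatible with the tautological bundles, from $X$ to the quiver variety $X_0$ with zero complex parameter and stability parameter $u$. The nilpotent locus of $X_0$ is a non-empty projective Lagrangian subvariety \cite{Nak,CBV}.
\end{enumerate}
On $X_0$, one of $\mathcal L^{\pm1}$ is the line bundle of the stability parameter, so it is ample on the nilpotent locus. That locus has positive dimension. Hence $c_1(\mathcal L)\ne0$ on $X$.

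For $x\in X$ with connection matrices $C_j$, let $\mathcal E_x$ be the bundle of the data $(\theta,C_j)$. It is obtained from the trivial bundle by elementary modifications at the poles, which add or remove the space $\mathcal V_{j,a}$ exactly $|u_{j,a}|$ times, according to the sign of $u_{j,a}$. The determinant of cohomology of the family $\mathcal E_x(-1)$ is therefore $\mathcal L^{\pm1}$. If every $\mathcal E_x$ were trivial, this cohomology would vanish and $\mathcal L$ would be trivial. This contradicts $c_1(\mathcal L)\ne0$.
\end{proof}

\end{document}
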